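\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\les}{\leqslant}
\newcommand{\g}{\geqslant}
\newcommand{\lesa}{\lesssim}
\newcommand{\Iy}{\mathcal{I}_y}
\newcommand{\Iz}{\mathcal{I}_z}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Global Well-posedness for CSD down to Scaling]{Global well-posedness for the Chern-Simons-Dirac System in One Dimension down to the Scaling Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

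\begin{abstract}
We prove that the Chern-Simons-Dirac system on $\RR^{1+1}$ is globally well-posed in $H^s\times H^r$ for $-\frac12<r\les s\les r+1$. This is the whole range of the local theory of Bournaveas, Candy, and Machihara, whose global result required $s\g 0$. We also obtain global well-posedness for data of any size in a space of critical regularity containing $L^1$ and $B^{-1/2}_{2,1}$, and large data scattering in the massless case.
\end{abstract}

\section{Introduction}

Gauge theories built on the Chern-Simons form \cite{CS, DJT} describe charged matter confined to a plane. Huh \cite{Huh} introduced a one dimensional model for the coupling of such a field to a spinor, namely the Chern-Simons-Dirac system
\begin{equation}\label{CSD}\tag{CSD}
\begin{split}
 i\gamma^\mu(\p_\mu-iA_\mu)\psi&=m\psi,\\
 \p_tA_1-\p_xA_0&=\psi^\dagger\gamma^0\psi,\\
 \p_tA_0-\p_xA_1&=0,
\end{split}
\end{equation}
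with data $(\psi,A)(0)=(f,a)$. Here $m\in\RR$, the unknowns are $\psi:\RR^{1+1}\to\CC^2$ and $A=(A_0,A_1):\RR^{1+1}\to\RR^2$, and
$$\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \gamma^1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The right and left moving components are $u_\pm=\psi_1\pm\psi_2$ and $A_\pm=A_0\mp A_1$, and we denote their initial values by $f_\pm$ and $a_\pm$. The charge $\|\psi(t)\|_{L^2}$ is conserved. When $m=0$ the system is invariant under $(\psi,A)\mapsto\lambda(\psi,A)(\lambda t,\lambda x)$, so the critical Sobolev index is $-\frac12$, half a derivative below the charge.

Huh \cite{Huh} proved local well-posedness in $L^2\times L^2$ and global well-posedness in $H^1\times H^1$. Bournaveas, Candy, and Machihara \cite{BCM} obtained local well-posedness in $H^s\times H^r$ for
\begin{equation}\label{range}
-\tfrac12<r\les s\les r+1,
\end{equation}
and global well-posedness when in addition $s\g0$. Machihara and Okamoto \cite{MOk1, MOk2} showed that \eqref{range} is sharp, apart from the single pair $(s,r)=(0,-\frac12)$; our proofs do not use their results. In a different direction, Machihara and Ogawa \cite{MOg} proved global well-posedness in $L^p$ for $p\g1$, including the critical case $p=1$. Both global theories estimate the modulus $|\psi|$, and so neither applies to a spinor which is only a distribution. To our knowledge, global well-posedness in $H^s\times H^r$ has remained open for every $s<0$. For the related Dirac-Klein-Gordon system, Fourier truncation and the $I$-method give global solutions somewhat below the charge \cite{Selberg, Tesfahun, Candy2}, but they do not reach the threshold of the local theory.

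Our first result removes the restriction $s\g0$ altogether.

\begin{theorem}\label{thm-sobolev}
Let $m\in\RR$, assume \eqref{range}, and let $(f,a)\in H^s\times H^r$. Then the local solution of \eqref{CSD} extends to a global solution $(\psi,A)\in C(\RR,H^s\times H^r)$. For every $T>0$ the map from data to solution is continuous into $C([-T,T],H^s\times H^r)$. If $s<\frac12$, then for all $t\in\RR$
\begin{equation}\label{growth}
\|\psi(t)\|_{H^s}+\|A(t)\|_{H^r}\les C\|a\|_{H^r}+C\big(1+|t|+\|f\|_{H^r}+\|a\|_{H^r}\big)^K\|f\|_{H^s},
\end{equation}
where $K=K(r)$ and $C=C(m,s,r)$.
\end{theorem}

We make no attempt to optimise $K$.

\begin{remark}
The exceptional pair $(0,-\frac12)$ reduces to the charge class. Given $a\in H^{-1/2}$, let $b_\pm=\p_x^{-1}P_{>1}a_\pm\in H^{1/2}$ and $\chi=\frac12(b_-(x+t)-b_+(x-t))$. The gauge transformation $(u_\pm,A_\pm)\mapsto(e^{i\chi}u_\pm,A_\pm+b_\pm'(x\mp t))$ takes the solution with data $(e^{-i\chi(0)}f,P_{\les1}a)\in L^2\times L^2$ to one with data $(f,a)$. For real $\chi$, the map $(\chi,u)\mapsto e^{i\chi}u$ is continuous from $L^2\times L^2$ to $L^2$. Hence the flow extends continuously to $L^2\times H^{-1/2}$ for all times. Together with Theorem \ref{thm-sobolev}, this shows that the local and global Sobolev ranges coincide.
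\end{remark}

The proof of Theorem \ref{thm-sobolev} works at the critical regularity itself. For a closed interval $I$, possibly $I=\RR$, and $\phi:I\to\CC$, let
$$[\phi]_I=\sup_{x_0<\dots<x_n}\Big(\sum_{i=1}^n|\phi(x_i)-\phi(x_{i-1})|^2\Big)^{\frac12},\qquad \|\phi\|_{V(I)}=\sup_I|\phi|+[\phi]_I,$$
where the points $x_i$ range over $I$. For $f\in L^1(I)$ define
$$\|f\|_{D(I)}=\sup\Big\{\Big|\int_If\phi\,dx\Big| \ :\ \|\phi\|_{V(I)}\les1\Big\}.$$
Let $D(I)$ be the completion of $L^1(I)$ in this norm, and let $D_\loc$ be the completion of $C_0^\infty(\RR)$ with respect to the seminorms of $D([-R,R])$, $R>0$. These are spaces of distributions, and the norm of $D(\RR)$ is invariant under $f\mapsto\lambda f(\lambda\,\cdot)$. We will see in Section \ref{sec-estimates} that
$$L^1_\loc\subset D_\loc,\qquad H^s\subset B^{-1/2}_{2,1}\subset D_\loc\quad(s>-\tfrac12).$$
The norm of $D$ is a version of the $DU^2$ norm of Koch and Tataru \cite{KT}, written using the duality of \cite{HHK}. We will only need the definition just given. For compact $I$ we write $I^t=\{x: x-t\in I,\ x+t\in I\}$.

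\begin{theorem}\label{thm-critical}
Let $m\in\RR$. The solution map of \eqref{CSD}, defined on $C^\infty_0$ data, has a unique continuous extension $D_\loc\to C(\RR,D_\loc)$. Given a compact interval $I$ and data in $D_\loc$, there are a $D(I)$ neighbourhood of the data and a constant $C$ such that any two solutions starting in this neighbourhood satisfy
\begin{equation}\label{lipschitz}
\sup_{|t|<|I|/2}\big\|(\psi,A)(t)-(\widetilde\psi,\widetilde A)(t)\big\|_{D(I^t)}\les C\big\|(f,a)-(\widetilde f,\widetilde a)\big\|_{D(I)}.
\end{equation}
The extension is a flow on $D_\loc$. Along any sequence of $C_0^\infty$ data converging in $D_\loc$, the quadratic terms in \eqref{CSD} converge as distributions to limits that depend only on the limiting data. With the products understood in this way, \eqref{CSD} holds in the sense of distributions.
\end{theorem}

No smallness or decay is required of the data. Uniqueness in Theorem \ref{thm-critical} is uniqueness among limits of smooth solutions. By continuity, the flow agrees with that of Theorem \ref{thm-sobolev} on $H^s\times H^r$, and with that of \cite{MOg} on $L^p$, $1\les p<\infty$. In the scale invariant case the estimates are uniform in time.

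\begin{corollary}\label{cor-scattering}
Let $m=0$ and $(f,a)\in D(\RR)$. Then $(\psi,A)$ is a bounded continuous function of $t\in\RR$ with values in $D(\RR)$, and the map from data to solution is locally Lipschitz from $D(\RR)$ to $L^\infty_tD(\RR)$. Moreover $(u_\pm,A_\pm)(t,\cdot\pm t)$ converges in $D(\RR)$ as $t\to+\infty$ and as $t\to-\infty$.
\end{corollary}

\begin{remark}
The critical Besov norms cannot play the role of the $D$ norm. Take $m=0$, $f_-=a_+=0$, $f_+=\lambda\varphi'(\lambda x)$ and $a_-=\lambda\zeta'(\lambda x)$. Here $\varphi,\zeta\in C_0^\infty$ are real, as small as we like, and satisfy $c=\int\varphi'e^{-i\zeta/2}\neq0$. These data are small in $B^{-1/2}_{2,1}$ uniformly in $\lambda\g1$. The solution has $u_-=0$ and $u_+=f_+(x-t)\exp(\frac i2\int_{x-t}^{x+t}a_-)$. For fixed $t>0$ we thus have $u_+(t)\to c\,\delta_{x=t}$ as $\lambda\to\infty$, so $u_+(t)$ is unbounded in $B^{-1/2}_{2,q}$ for every $q<\infty$.
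\end{remark}

The idea of the proof is as follows. Cut an interval into $N$ pieces, on each of which the data have size at most $\delta$ in $D$. The characteristics through the endpoints cut the domain of determinacy into cells. A wave leaving one piece crosses at most $N$ cells, and in each of them the gauge field changes by $O(\delta^2)$. Now the $D$ norm is square summable over disjoint intervals, while the $L^1$ norm is summable. Since any element of $D$ is an integrable function plus a small remainder, we can choose the pieces so that $N\delta^2$ is as small as we please, however large the data. The gauge field therefore stays small on every cell. Its accumulated effect on the spinor is a large constant phase, which costs nothing, times a factor of bounded norm.

Several ingredients come from earlier work. Product spaces in null coordinates were used in \cite{KeelTao, MNT, BCM}, and two parameter Young integrals were applied to wave equations in \cite{QT, BHR}. Partitions adapted to a $p$-variation norm are a standard tool for rough differential equations, see for instance \cite{CLL}. Our treatment of the mass term is a variant of the decomposition of Delgado \cite{Delgado} and Candy \cite{Candy1}, which also underlies the global results in \cite{BCM, MOg}.

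Section \ref{sec-estimates} contains the estimates for $V$ and $D$ and the construction of the partition. In Section \ref{sec-apriori} we bound smooth solutions on each cell, and in Section \ref{sec-stability} we bound their differences. The results stated above are deduced in Section \ref{sec-global}.

\subsection*{Notation}
We write $X\lesa Y$ for $X\les CY$. The constant is absolute, except that it may depend on $s,r$ in Lemma \ref{lem-sobolev} and the appendix, and on $m,s,r$ in the proof of Theorem \ref{thm-sobolev}. The norm of a vector is the sum of the norms of its components. We collect the data into $h=(f_+,f_-,a_+,a_-)$, where $a_\pm$ is always real. For dyadic $M\g1$, $P_{\les M}$ is a Fourier multiplier whose symbol is a rescaled smooth even bump, equal to $1$ for $|\xi|\les M$ and to $0$ for $|\xi|\g2M$. We set $P_{>M}=1-P_{\les M}$, $P_1=P_{\les 1}$, and $P_M=P_{\les M}-P_{\les M/2}$ for $M\g2$.

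\section{Estimates}\label{sec-estimates}

The only result on \eqref{CSD} that we take from the literature is the following.

\begin{theorem}[\cite{BCM}, Theorem 1 and Corollary 2]\label{thm-BCM}
Assume \eqref{range}. For $(f,a)\in H^s\times H^r$ there is a solution of \eqref{CSD} in $C([-T,T],H^s\times H^r)$, where $T>0$ depends only on $m,s,r$ and an upper bound for the norm of the data. It depends continuously on the data, is unique in the null coordinate Sobolev class of \cite[Section 4]{BCM}, and retains any higher regularity in the range \eqref{range}. If $s\g0$ it is global.
\end{theorem}

In particular, $C_0^\infty$ data give global smooth solutions. On compact subsets of $\RR^{1+1}$, these solutions and all their derivatives depend continuously on the data. All estimates below are proved for such solutions.

We begin with the basic properties of $V$ and $D$.

\begin{lemma}\label{lem-basic}
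Let $f\in L^1(I)$, and let $I_1,\dots,I_N\subset I$ be closed intervals with disjoint interiors.
\begin{enumerate}
\item $\|f\|_{D(I)}\les\|f\|_{L^1(I)}$, and $\|\phi g\|_{X(I)}\les\|\phi\|_{V(I)}\|g\|_{X(I)}$ for $X=V,D$.
\item $\big(\sum_j\|f\|_{D(I_j)}^2\big)^{1/2}\les4\|f\|_{D(I)}$.
\item If $x_0\in I$ and $F(x)=\int_{x_0}^xf$, then $\|F\|_{V(I)}\les8\|f\|_{D(I)}$.
\item If the $I_j$ cover $I$, then $\|g\|_{X(I)}\les\sum_j\|g\|_{X(I_j)}$ for $X=V,D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions and the bound $[\phi g]\les\sup|\phi|\,[g]+\sup|g|\,[\phi]$.

For (ii), take $\|\phi_j\|_{V(I_j)}\les1$ and $\sum|c_j|^2\les1$. Let $\phi$ equal $c_j\phi_j$ on the interior of $I_j$, and $0$ elsewhere. In a sum defining $[\phi]_I^2$, the increments with both endpoints in the interior of the same $I_j$ contribute at most $1$. The interior of each $I_j$ contains at most two endpoints of the remaining increments, counted with multiplicity, so these contribute at most $4$. Thus $\|\phi\|_{V(I)}\les1+\sqrt5$ and $|\sum_jc_j\int_{I_j}f\phi_j|\les4\|f\|_{D(I)}$. Taking the supremum gives (ii).

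Since $|\int_Jf|\les\|f\|_{D(J)}$, part (iii) follows from (ii). For (iv) with $X=D$, restrict the test function to each $I_j$. For $X=V$, use $g(x)=g(\min\{x,b\})+g(\max\{x,b\})-g(b)$ at each division point $b$.
\end{proof}

An element $\ell$ of $D(I)$ is a bounded functional on $V(I)$, and it is determined by its action on test functions. Indeed, by cutting off and mollifying, any $\phi\in V(I)$ is the almost everywhere limit of a sequence $\phi_k$ which is bounded in $V(I)$ and consists of test functions on the interior of $I$. Dominated convergence gives $\ell(\phi_k)\to\ell(\phi)$ for $\ell\in L^1$, and hence for all $\ell\in D(I)$. So $D(I)$ and $D_\loc$ are spaces of distributions.

The link with Sobolev spaces is given by the next lemma. It is classical, and a proof is included in the appendix.

\begin{lemma}\label{lem-sobolev}
For Schwartz $f$, dyadic $M\g2$, and $|s|<\frac12$, we have
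\begin{align}
\|P_Mf\|_{D(\RR)}&\lesa M^{-\frac12}\|P_Mf\|_{L^2},\label{embedding}\\
\|\phi f\|_{H^s}&\lesa\|\phi\|_{V(\RR)}\|f\|_{H^s}.\label{multiplier}
\end{align}
Consequently $B^{-1/2}_{2,1}\subset D_\loc$, and for $r>-\frac12$ and $M\g1$,
\begin{equation}\label{split}
\|P_{>M}f\|_{D(\RR)}\lesa M^{-r-\frac12}\|f\|_{H^r},\qquad\|P_{\les M}f\|_{L^1(I)}\lesa|I|^{\frac12}M^{\frac12}\|f\|_{H^r}.
\end{equation}
\end{lemma}

We now construct the partition. Note that the size of $h'$ affects the number of intervals, but not the constant in front of $N^{-1/2}$.

\begin{lemma}\label{lem-partition}
Let $I$ be compact and $B,\epsilon>0$. Let $h=h'+h''$ be a sum of integrable vector valued functions with $\|h'\|_{L^1(I)}\les B$ and $\|h''\|_{D(I)}\les\epsilon$. For every integer $n\g(B/\epsilon)^2$ there is a partition of $I$ into intervals $I_1,\dots,I_N$ such that
$$n\les N\les19n,\qquad|I_j|\les\frac{19|I|}N,\qquad\|h\|_{D(I_j)}\les\frac{9\epsilon}{\sqrt N}.$$
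\end{lemma}

\begin{proof}
Let $x_0$ be the left endpoint of $I$. Given $x_{j-1}$, consider the three functions
$$x-x_{j-1},\qquad\|h'\|_{L^1([x_{j-1},x])},\qquad\|h''\|_{D([x_{j-1},x])}.$$
They vanish at $x_{j-1}$ and are continuous in $x$. For the third, restricting test functions or extending them by constants shows that its values at $x$ and $x'$ differ by at most $\|h''\|_{L^1([x,x'])}$. Let $x_j$ be the first point at which one of the functions reaches, respectively, $|I|/n$, $B/n$, or $\epsilon/\sqrt n$. If there is no such point, let $x_j$ be the right endpoint of $I$. Put $I_j=[x_{j-1},x_j]$.

The first two thresholds can each be reached at most $n$ times. By Lemma \ref{lem-basic}(ii), the third can be reached at most $16n$ times. So the process ends after $N\les18n+1$ steps. We have $|I_j|\les|I|/n$, which also gives $N\g n$. Finally $\|h\|_{D(I_j)}\les B/n+\epsilon/\sqrt n\les2\epsilon/\sqrt n\les9\epsilon/\sqrt N$.
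\end{proof}

Functions of two variables will be measured in projective tensor norms. Let $Q=I\times J$ be a compact rectangle and $F$ a smooth function near $Q$. An \emph{expansion} of $F$ is an identity
$$F(y,z)=\sum_i\phi_i(y)\eta_i(z)\ \text{ on }Q,\qquad\text{with}\quad\sum_i\|\phi_i\|_{C^1(I)}\|\eta_i\|_{C^1(J)}<\infty.$$
For $X,Y\in\{V,D\}$ let
$$\|F\|_{XY(Q)}=\inf\sum_i\|\phi_i\|_{X(I)}\|\eta_i\|_{Y(J)},$$
the infimum being over all expansions. Multiplying $F$ by a cutoff and taking a Fourier series shows that expansions exist, and that $\|F\|_{XY(Q)}$ is bounded by a multiple of the $C^5$ norm of $F$ on a neighbourhood of $Q$. These norms are invariant under complex conjugation. The summability in $C^1$ justifies all the termwise operations below.

\begin{lemma}\label{lem-tensor}
The following hold on $Q=I\times J$.
\begin{enumerate}
\item $\|FG\|_{XY}\les\|F\|_{VV}\|G\|_{XY}$ and $\|FG\|_{DD}\les\|F\|_{DV}\|G\|_{VD}$.
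\item $\sup_Q|F|\les\|F\|_{VV}$ and $|\iint_QF|\les\|F\|_{DD}$. Also $\|F\|_{DY}\les|I|\,\|F\|_{VY}$ and $\|F\|_{XD}\les|J|\,\|F\|_{XV}$.
\item $\|F\|_{DD}\les|I||J|\sup_Q|F|$.
\item $\|F-F(y_0,z_0)\|_{VV}\les8\|\p_yF\|_{DV}+8\|\p_zF\|_{VD}$ for $(y_0,z_0)\in Q$.
\item Let $F,G$ be real, each within distance $8$ of some real constant in $VV$. Then for $-1\les\lambda\les1$,
$$\|e^{i\lambda F}\|_{VV}\les e^8,\qquad\|e^{i\lambda F}-e^{i\lambda G}\|_{VV}\lesa\|F-G\|_{VV}.$$
The same holds with $V(I)$ in place of $VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by applying Lemma \ref{lem-basic}(i) to expansions.

For (iii), let $T_n\phi=\sum_k\phi(y_k)p_k$ be the Bernstein polynomial approximation on $I$, so that $p_k\g0$ and $\sum_kp_k=1$. Use the same notation on $J$. The function $F_n=\sum_{k,l}F(y_k,z_l)p_k(y)p_l(z)$ satisfies $\|F_n\|_{DD}\les|I||J|\sup|F|$. Given an expansion of $F$, we have
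$$F-F_n=\sum_i(\phi_i-T_n\phi_i)(y)\,\eta_i(z)+\sum_iT_n\phi_i(y)\,(\eta_i-T_n\eta_i)(z).$$
The operators $T_n$ are contractions in the supremum norm and converge strongly to the identity on continuous functions. Hence $\|F-F_n\|_{DD}\to0$ by dominated convergence.

For (iv), apply Lemma \ref{lem-basic}(iii) to expansions of $\p_yF$ and $\p_zF$ in
$$F(y,z)-F(y_0,z_0)=\int_{y_0}^y\p_yF(y',z)\,dy'+\int_{z_0}^z\p_zF(y_0,z')\,dz'.$$

The first bound in (v) follows by factoring out the constant phase and summing the exponential series. It implies the second when $\|F-G\|_{VV}\g1$. Otherwise, write the difference as $e^{i\lambda G}(e^{i\lambda(F-G)}-1)$ and use the series again.
\end{proof}

Finally, let $I$ be partitioned into consecutive intervals $I_1,\dots,I_N$. We call $Q_{jk}=I_j\times I_k$ a \emph{cell}, and write $\langle j,k\rangle$ for the set of integers between $j$ and $k$ inclusive. For smooth $F$ define
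$$\Iz F(y,z)=\int_y^zF(y,z')\,dz',\qquad\Iy F(y,z)=\int_z^yF(y',z)\,dy',$$
and let $F^t(x)=F(x-t,x+t)$.

\begin{lemma}\label{lem-transport}
For $X\in\{V,D\}$ we have
\begin{equation}\label{transport}
\begin{split}
\|\Iz F\|_{XV(Q_{jk})}&\les16\sum_{l\in\langle j,k\rangle}\|F\|_{XD(Q_{jl})},\\
\|\Iy F\|_{VX(Q_{jk})}&\les16\sum_{l\in\langle j,k\rangle}\|F\|_{DX(Q_{lk})}.
\end{split}
\end{equation}
Moreover, for $|t|<|I|/2$,
\begin{equation}\label{trace}
\|F^t\|_{X(I^t)}\les8N\max_{j,k}\|F\|_{XV(Q_{jk})},
\end{equation}
and the same holds with $VX$ in place of $XV$.
\end{lemma}

\begin{proof}
On $Q_{jk}$, write $\Iz F$ as the sum over $l\in\langle j,k\rangle$ of integrals $\int_p^qF(y,z')\,dz'$ over the part of the path lying in $I_l$. Each of $p,q$ is either an endpoint of $I_l$, or $y$ (only if $l=j$), or $z$ (only if $l=k$). A term $\phi(y)\eta(z')$ in an expansion of $F$ on $Q_{jl}$ contributes $\phi(y)H(q)-\phi(y)H(p)$, where $H$ is the primitive of $\eta$ vanishing at an endpoint of $I_l$. By Lemma \ref{lem-basic}(i) and (iii), in each case both summands have $XV(Q_{jk})$ norm at most $8\|\phi\|_{X(I_j)}\|\eta\|_{D(I_l)}$. This proves the first bound in \eqref{transport}, and the second is symmetric.

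For \eqref{trace}, divide $I^t$ into at most $2N$ intervals $J$, on each of which $(x-t,x+t)$ stays in one cell $Q_{jk}$. By Lemma \ref{lem-basic}(i) and (ii),
$$\|\phi(\cdot-t)\eta(\cdot+t)\|_{X(J)}\les4\|\phi\|_{X(I_j)}\|\eta\|_{V(I_k)}.$$
Now sum over an expansion, and then over $J$ using Lemma \ref{lem-basic}(iv).
\end{proof}

\section{A Priori Bounds}\label{sec-apriori}

Fix data $h\in C_0^\infty$ and a compact interval $I$, and put
$$L=1+|m||I|.$$
In the coordinates $y=x-t$, $z=x+t$, the initial line is the diagonal $y=z$. The square $I\times I$ is the region, for both signs of $t$, determined by the data on $I$. The system \eqref{CSD} becomes
\begin{equation}\label{null}
\begin{gathered}
\p_zu_+=\tfrac i2(A_-u_+-mu_-),\qquad\p_yu_-=-\tfrac i2(A_+u_--mu_+),\\
\p_zA_+=\p_yA_-=-\tfrac12\Re(u_+\overline u_-).
\end{gathered}
\end{equation}
By the last line there is a smooth real function $\Theta$ with $\p_y\Theta=A_+$ and $\p_z\Theta=A_-$. We normalise it so that $\Theta_0(x)=\Theta(x,x)$ is the primitive of $a_++a_-$ vanishing at the left endpoint of $I$. Define
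$$E=e^{i\Theta},\qquad w_\pm=e^{\mp i\Theta/2}u_\pm,\qquad g_\pm=e^{\mp i\Theta_0/2}f_\pm.$$
Then \eqref{null} gives
\begin{align}
w_+&=g_+(y)-\tfrac{im}2\Iz(\overline Ew_-),& w_-&=g_-(z)+\tfrac{im}2\Iy(Ew_+),\label{eq-w}\\
A_+&=a_+(y)-\tfrac12\Re\,\Iz(Ew_+\overline w_-),& A_-&=a_-(z)-\tfrac12\Re\,\Iy(Ew_+\overline w_-).\label{eq-A}
\end{align}

Let $0<c_0\les1$ be a small absolute constant, to be fixed in the proofs of Propositions \ref{prop-apriori} and \ref{prop-stability}. The implicit constants in these proofs do not depend on $c_0$. We say that a partition $I_1,\dots,I_N$ of $I$ is \emph{admissible} for $h$ if, for every $j$,
\begin{equation}\label{admissible}
N\g\frac L{c_0},\qquad|I_j|\les\frac{19|I|}N,\qquad\|h\|_{D(I_j)}\les\delta:=\frac{c_0}{L^5\sqrt N}.
\end{equation}
Put $\epsilon_I=c_0L^{-5}/9$. Lemma \ref{lem-partition} shows that if $\|h'\|_{L^1(I)}\les B$ and $\|h''\|_{D(I)}\les\epsilon_I$, then $h=h'+h''$ has an admissible partition with
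\begin{equation}\label{count}
N\les19\big\lceil(B/\epsilon_I)^2+L/c_0\big\rceil.
\end{equation}

The main estimate of the paper is the following.

\begin{proposition}\label{prop-apriori}
Take an admissible partition for $h$, and let
$$d=\max_j\big(\|f_+\|_{D(I_j)}+\|f_-\|_{D(I_j)}\big)\les\delta.$$
Then on every cell
\begin{align}
\|A_+\|_{DV}+\|A_-\|_{VD}&\les1,\label{bound-A}\\
\|w_+\|_{DV}+\|w_-\|_{VD}&\lesa L^5d\les c_0.\label{bound-w}
\end{align}
\end{proposition}

The spinor need not have bounded charge. However, once the data and one iterate of the mass term are subtracted from $w_\pm$, the charge identity applies to what remains. This is what makes our bounds polynomial in $L$.

\begin{lemma}\label{lem-charge}
Let $\sigma_\pm,\tau_\pm,E$ be smooth on $I\times I$, with $|E|=1$, $|\sigma_\pm|\les S$, and
$$\tau_+=-\tfrac{im}2\Iz\big(\overline E(\sigma_-+\tau_-)\big),\qquad\tau_-=\tfrac{im}2\Iy\big(E(\sigma_++\tau_+)\big).$$
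Then $|\tau_\pm|\les L^3S$.
\end{lemma}

\begin{proof}
Let $W=\max_\pm\sup|\tau_\pm|$. Since $\overline E\,\overline\tau_+\tau_-+E\overline\tau_-\tau_+$ is real,
$$\p_z|\tau_+|^2-\p_y|\tau_-|^2=m\,\Im\big(\overline E\,\overline\tau_+\sigma_-+E\overline\tau_-\sigma_+\big).$$
The right hand side has modulus at most $2|m|SW$. Integrate over the triangle with vertices $(y_0,y_0)$, $(y_0,z_0)$, $(z_0,z_0)$, and let $J$ be the interval between $y_0$ and $z_0$. As $\tau_\pm$ vanish on the diagonal, we get
$$\int_J|\tau_+(y,z_0)|^2\,dy+\int_J|\tau_-(y_0,z)|^2\,dz\les|m||I|^2SW.$$
Inserting this into the equations for $\tau_\pm(y_0,z_0)$ and applying Cauchy-Schwarz,
$$W\les\tfrac12LS+\tfrac12(L^3SW)^{\frac12}\les\tfrac34L^3S+\tfrac14W.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-apriori}]
We first assume that \eqref{bound-A} holds on every cell. We will deduce \eqref{bound-w}, and also \eqref{bound-A} with $\frac12$ in place of $1$.

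By Lemma \ref{lem-tensor}(iv), on each cell $\Theta$ is within distance $8$ of a real constant in $VV$. By Lemma \ref{lem-basic}(iii), the same is true of $\Theta_0$ in each $V(I_j)$. Lemma \ref{lem-tensor}(v) then gives, for $-1\les\lambda\les1$,
\begin{equation}\label{phase}
\|e^{i\lambda\Theta}\|_{VV(Q_{jk})}+\|e^{i\lambda\Theta_0}\|_{V(I_j)}\lesa1,\qquad\|g_\pm\|_{D(I_j)}\lesa d.
\end{equation}
Write $w_+=g_+(y)+\rho_+$ and $w_-=g_-(z)+\rho_-$. Decompose $\rho_\pm=\sigma_\pm+\tau_\pm$, where
$$\sigma_+=-\tfrac{im}2\Iz\big(\overline E\,g_-(z)\big),\qquad\sigma_-=\tfrac{im}2\Iy\big(E\,g_+(y)\big).$$
From \eqref{transport} with $X=V$ and \eqref{phase}, on every cell
$$\|\sigma_\pm\|_{VV}\lesa|m|Nd.$$
By \eqref{eq-w}, $\tau_\pm$ satisfy the equations of Lemma \ref{lem-charge}. Therefore
$$\sup_{I\times I}|\rho_\pm|\lesa L^3|m|Nd.$$

The factor $N$ in these bounds is compensated by the length of a cell. Indeed $N|I_j|\lesa|I|$, so Lemma \ref{lem-tensor}(ii) gives
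$$\|\sigma_+\|_{DV(Q_{jk})}\lesa|I_j||m|Nd\lesa Ld.$$
Likewise \eqref{transport} with $X=D$ and Lemma \ref{lem-tensor}(iii) give
$$\|\tau_+\|_{DV(Q_{jk})}\lesa|m|\sum_l\|\overline E\rho_-\|_{DD(Q_{jl})}\lesa|m||I_j||I|\cdot L^3|m|Nd\lesa L^5d.$$
The estimates for $\sigma_-,\tau_-$ in $VD$ are symmetric, and \eqref{bound-w} follows.

By Lemma \ref{lem-tensor}(i), \eqref{phase} and \eqref{bound-w}, we have $\|Ew_+\overline w_-\|_{DD}\lesa L^{10}\delta^2$ on every cell. Hence \eqref{eq-A} and \eqref{transport} yield
$$\|A_+\|_{DV(Q_{jk})}+\|A_-\|_{VD(Q_{jk})}\lesa\delta+NL^{10}\delta^2\les c_0+c_0^2.$$
The left hand side is thus at most $\frac12$ if $c_0$ is small.

It remains to remove the assumption. The partition is admissible for $\lambda h$ whenever $0\les\lambda\les1$. Let $q(\lambda)$ be the maximum over all cells of the left hand side of \eqref{bound-A}, for the solution with data $\lambda h$. The solution depends continuously on $\lambda$ in $C^5$ on compact sets, so $q$ is continuous. Also $q(0)=0$, and we have shown that $q(\lambda)\les1$ implies $q(\lambda)\les\frac12$. Hence $q(1)\les\frac12$.
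\end{proof}

As a consequence, the solution is a free wave multiplied by a function in $V$, plus a remainder in $V$. We will use this to recover Sobolev regularity.

\begin{corollary}\label{cor-structure}
Suppose $h$ has an admissible partition of $I$ into $N$ intervals, and let $|t|<|I|/2$. Then for $x\in I^t$
\begin{align*}
u_\pm(t,x)&=f_\pm(x\mp t)\,G_\pm(x)+R_\pm(x),\\
A_\pm(t,x)-a_\pm(x\mp t)&=\Re\big(f_\pm(x\mp t)\,G^*_\pm(x)+R^*_\pm(x)\big),
\end{align*}
where
$$\|(G_\pm,G_\pm^*)\|_{V(I^t)}\lesa N^2,\qquad\|(R_\pm,R_\pm^*)\|_{V(I^t)}\lesa|m|N^8\|f\|_{D(I)}.$$
\end{corollary}

\begin{proof}
We treat the $+$ sign, the other being symmetric. From $w_+=g_+(y)+\rho_+$ and \eqref{eq-A},
\begin{align*}
u_+&=f_+(y)\,e^{i(\Theta-\Theta_0(y))/2}+e^{i\Theta/2}\rho_+,\\
A_+-a_+(y)&=-\tfrac12\Re\Big(f_+(y)\,e^{-i\Theta_0(y)/2}\,\Iz(E\overline w_-)+\Iz(E\rho_+\overline w_-)\Big).
\end{align*}
By \eqref{transport} with $X=V$, together with \eqref{eq-w}, \eqref{bound-w} and \eqref{phase}, on every cell
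$$\|\rho_+\|_{VV}\lesa|m|NL^5d,\qquad\|\Iz(E\overline w_-)\|_{VV}\lesa N,\qquad\|\Iz(E\rho_+\overline w_-)\|_{VV}\lesa|m|N^2L^5d.$$
Since $L\les N$ and $d\lesa\|f\|_{D(I)}$, the result follows from \eqref{phase} and \eqref{trace}.
\end{proof}

\section{Stability}\label{sec-stability}

Let $h,\widetilde h\in C_0^\infty$. If $F$ is any quantity associated with the solution having data $h$, we write $\Delta F=F-\widetilde F$.

\begin{proposition}\label{prop-stability}
Suppose that a partition of $I$ into $N$ intervals is admissible for both $h$ and $\widetilde h$. Then there is a constant $C_N$, depending only on $N$, such that
\begin{equation}\label{stability}
\sup_{|t|<|I|/2}\|\Delta(u_\pm,A_\pm)(t)\|_{D(I^t)}+\max_{j,k}\|\Delta(A_\mp u_\pm,\,u_+\overline u_-)\|_{DD(Q_{jk})}\les C_N\|\Delta h\|_{D(I)}.
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{prop-apriori} applies to both solutions. Put $\kappa=\|\Delta h\|_{D(I)}$ and, with all norms taken on $Q_{jk}$,
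$$X_{jk}=\|\Delta w_+\|_{DV}+\|\Delta w_-\|_{VD}+\|\Delta A_+\|_{DV}+\|\Delta A_-\|_{VD}+\|\Delta\Theta\|_{VV}.$$
Lemma \ref{lem-basic} and Lemma \ref{lem-tensor}(v) give
$$\|\Delta\Theta_0\|_{V(I)}+\|\Delta g_\pm\|_{D(I_j)}+\|\Delta a_\pm\|_{D(I_j)}\lesa\kappa,\qquad\|\Delta(e^{i\lambda\Theta})\|_{VV(Q_{jk})}\lesa X_{jk}$$
for $-1\les\lambda\les1$. By \eqref{admissible} we have $|m||I_j|\les19c_0$. Combining this with \eqref{bound-w}, \eqref{phase} and Lemma \ref{lem-tensor}(i) and (ii), we obtain
$$\big\|\Delta\big(m\overline Ew_-,\ mEw_+,\ Ew_+\overline w_-\big)\big\|_{DD(Q_{jk})}\lesa c_0X_{jk}.$$
Therefore, by \eqref{eq-w}, \eqref{eq-A} and \eqref{transport}, the first four terms of $X_{jk}$ are bounded by a constant times
$$\kappa+c_0\sum_{l\in\langle j,k\rangle}(X_{jl}+X_{lk}).$$
By Lemma \ref{lem-tensor}(iv), the fifth term obeys the same bound with $|\Delta\Theta(y_0,z_0)|$ added, for any choice of $(y_0,z_0)\in Q_{jk}$.

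We now induct on the distance from the diagonal. Let $Z_n=\max_{|j-k|\les n}X_{jk}$ and $Z_{-1}=0$, and consider a cell with $|j-k|=n$. Every cell in the above sum, other than $Q_{jk}$ itself, has indices differing by less than $n$. If $n=0$, choose $(y_0,z_0)$ on the diagonal. If $n\g1$, choose it on an edge shared with a cell whose indices differ by $n-1$. In either case $|\Delta\Theta(y_0,z_0)|\lesa\kappa+Z_{n-1}$, and so
$$X_{jk}\lesa\kappa+NZ_{n-1}+c_0X_{jk}.$$
For small $c_0$ the last term can be absorbed, giving $Z_n\lesa\kappa+NZ_{n-1}$. Hence $Z_{N-1}\les C_N\kappa$.

Since $u_\pm=e^{\pm i\Theta/2}w_\pm$, on every cell we have $\|\Delta u_+\|_{DV}+\|\Delta u_-\|_{VD}\lesa Z_{N-1}$, while $\|u_+\|_{DV}+\|u_-\|_{VD}\lesa1$ for both solutions. Now \eqref{stability} follows from \eqref{trace}, \eqref{bound-A} and Lemma \ref{lem-tensor}(i).
\end{proof}

\section{Global Existence}\label{sec-global}

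\begin{proof}[Proof of Theorem \ref{thm-sobolev}]
In view of Theorem \ref{thm-BCM}, we may assume $-\frac12<r\les s<\frac12$. We first prove \eqref{growth} for $h\in C_0^\infty$. Fix $t$, and set
$$T=1+|t|,\qquad\Lambda=T+\|h\|_{H^r},\qquad J_\nu=[\nu-T,\nu+T]\quad(\nu\in\ZZ).$$
For $I=J_\nu$ we have $I^t=[\nu-1,\nu+1]$, $L\lesa\Lambda$ and $\epsilon_I^{-1}\lesa\Lambda^5$. By \eqref{split} we can choose a dyadic $M\lesa\Lambda^{12/(2r+1)}$ for which $\|P_{>M}h\|_{D(I)}\les\epsilon_I$, and then $\|P_{\les M}h\|_{L^1(I)}\lesa\Lambda^{3/2}M^{1/2}$. By \eqref{count}, every $J_\nu$ has an admissible partition into at most
$$N_*\lesa\Lambda^{13+12/(2r+1)}$$
intervals.

Let $\chi_\nu=\chi(\cdot-\nu)$ be a smooth partition of unity with $\chi$ supported in $[-1,1]$. We use the standard equivalence $\|g\|_{H^s}^2\approx\sum_\nu\|\chi_\nu g\|_{H^s}^2$. Apply Corollary \ref{cor-structure} on $J_\nu$, extend the functions $G_\pm,G^*_\pm,R_\pm,R^*_\pm$ to $\RR$ by constants, and use \eqref{multiplier}. This gives
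\begin{multline*}
\|\chi_\nu u_\pm(t)\|_{H^s}+\big\|\chi_\nu\big(A_\pm(t)-a_\pm(\cdot\mp t)\big)\big\|_{H^s}\\
\lesa N_*^8\big(\|\chi_\nu f_\pm(\cdot\mp t)\|_{H^s}+\|f\|_{D(J_\nu)}\big).
\end{multline*}
The intervals $J_\nu$ can be divided into $O(T)$ families, each with disjoint interiors. Hence by Lemma \ref{lem-basic}(i) and (ii), and \eqref{split},
$$\sum_\nu\|f\|_{D(J_\nu)}^2\lesa T\sum_\nu\|P_1f\|_{L^2(J_\nu)}^2+T\|P_{>1}f\|_{D(\RR)}^2\lesa T^2\|f\|_{H^s}^2.$$
Square summing in $\nu$, we conclude that
$$\|u_\pm(t)\|_{H^s}+\|A_\pm(t)-a_\pm(\cdot\mp t)\|_{H^s}\lesa TN_*^8\|f\|_{H^s}.$$
As $r\les s$, this proves \eqref{growth} for $C_0^\infty$ data.

Now let $(f,a)\in H^s\times H^r$, and take $C_0^\infty$ data converging to $(f,a)$ in this space. Given $T>0$, \eqref{growth} bounds the corresponding solutions on $[-T,T]$ by some constant $R$. Let $T_0$ be the time of existence in Theorem \ref{thm-BCM} for data of norm at most $R$. By continuous dependence, the smooth solutions converge on $[-T_0,T_0]$ to the local solution with data $(f,a)$. If $T_0<T$, its norm at times $\pm T_0$ is at most $R$, so we may repeat the argument with the same $T_0$. After finitely many steps the solution is defined on $[-T,T]$, and it satisfies \eqref{growth}. Continuous dependence on $[-T,T]$ follows by composing the local solution maps.
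\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-critical}]
Fix $h\in D_\loc$ and a compact interval $I$. Choose $h_0\in C_0^\infty$ with $\|h-h_0\|_{D(I)}<\epsilon_I/4$. Let $h_1,h_2\in C_0^\infty$ lie in the open $D(I)$ ball of radius $\epsilon_I/4$ about $h$. In the decomposition
$$(h_1,h_2)=(h_0,h_0)+(h_1-h_0,\,h_2-h_0),$$
the second term has $D(I)$ norm at most $\epsilon_I$. Applying Lemma \ref{lem-partition} to the pair, we obtain a partition which is admissible for both $h_1$ and $h_2$. It satisfies \eqref{count} with $B=1+2\|h_0\|_{L^1}$. Thus \eqref{stability} holds with a constant independent of $h_1$ and $h_2$.

Every compact subset of $\RR^{1+1}$ lies in the interior of some square $I\times I$. It follows that if $h_n\in C_0^\infty$ converges to $h$ in $D_\loc$, then the solutions converge in $C(\RR,D_\loc)$, locally uniformly in time, to a limit that depends only on $h$. The bound \eqref{lipschitz} passes to the limit, and it gives continuity of the extension. Uniqueness of the extension follows from the density of $C_0^\infty$. The group law holds on $C_0^\infty$, which is invariant by finite speed of propagation, and so it extends by continuity.

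Finally, let $\zeta$ be a test function supported in $I\times I$. By Lemma \ref{lem-tensor}(i) and (ii),
$$\Big|\iint\zeta F\,dy\,dz\Big|\les\|\zeta\|_{VV(I\times I)}\sum_{j,k}\|F\|_{DD(Q_{jk})}.$$
Hence \eqref{stability} shows that $A_\mp u_\pm$ and $u_+\overline u_-$ converge as distributions, to limits that depend only on $h$. We can therefore pass to the limit in \eqref{null}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-scattering}]
When $m=0$ we have $L=1$, so $\epsilon=\epsilon_I$ does not depend on $I$. Given $h\in D(\RR)$, choose $h_0\in C_0^\infty$ within distance $\epsilon/16$ of $h$ in $D(\RR)$. Let $h_1,h_2\in C_0^\infty$ be any data within the same distance of $h$. By Lemma \ref{lem-basic}(ii), the preceding argument applies on every $I$, with a bound on $N$ that is independent of $I$. For fixed $t$, take $I$ so large that both solutions at time $t$ are supported in $I^t$. We obtain
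\begin{equation}\label{uniform}
\sup_{t\in\RR}\|\Delta(u_\pm,A_\pm)(t)\|_{D(\RR)}\les C\|h_1-h_2\|_{D(\RR)},
\end{equation}
where $C$ depends only on $h_0$.

Suppose now that the data are smooth and supported in $[-R,R]$. By \eqref{eq-w} and \eqref{eq-A} with $m=0$, the functions $u_+,A_+$ are supported in $|y|\les R$, and $u_-,A_-$ are supported in $|z|\les R$. So for $|t|>R$ all the nonlinear terms vanish, and $(u_\pm,A_\pm)(t,\cdot\pm t)$ is constant on each of the half lines $t>R$ and $t<-R$. In particular, these translated profiles are bounded and continuous in $L^1\subset D(\RR)$, and have limits as $t\to\pm\infty$. The norm of $D(\RR)$ is translation invariant, and boundedness, continuity, and the existence of limits are preserved under uniform convergence. The corollary therefore follows from \eqref{uniform} and density.
\end{proof}

\section*{Appendix - Proof of Lemma \ref{lem-sobolev}}

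Let $\phi\in V(\RR)$ and $\theta>0$. Then
$$\|\phi(\cdot+\theta)-\phi\|_{L^2}^2=\int_0^\theta\sum_{k\in\ZZ}|\phi(x+(k+1)\theta)-\phi(x+k\theta)|^2\,dx\les\theta\,[\phi]_\RR^2.$$
For $M\g2$ the kernel of $P_M$ is a rescaled Schwartz function of mean zero. Minkowski's inequality therefore gives
\begin{equation}\label{besov}
\|P_M\phi\|_{L^2}\lesa M^{-\frac12}[\phi]_\RR.
\end{equation}
The same holds for a slightly enlarged multiplier $\widetilde P_M$ with $\widetilde P_MP_M=P_M$. Since $\int(P_Mf)\phi=\int(P_Mf)(\widetilde P_M\phi)$, we obtain \eqref{embedding}. Summing in $M$ gives the first bound in \eqref{split}, and the second follows from Cauchy-Schwarz. In the same way, $\|f\|_{D(I)}\lesa(1+|I|^{1/2})\|f\|_{B^{-1/2}_{2,1}}$.

The estimate \eqref{multiplier} is trivial for $s=0$, so by duality we may take $0<s<\frac12$. For $M<8$ we use $\|P_M(\phi f)\|_{L^2}\lesa\sup|\phi|\,\|f\|_{L^2}$. For $M\g8$, consideration of Fourier supports shows that
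$$P_M(\phi f)=P_M\big(P_{>M/8}\phi\cdot P_{\les M/8}f\big)+P_M\big(\phi\,P_{>M/8}f\big).$$
We estimate the first term using \eqref{besov} and Bernstein's inequality, and the second using $\sup|\phi|$. The result is
$$M^s\|P_M(\phi f)\|_{L^2}\lesa\|\phi\|_{V(\RR)}\sum_{M'}\min\Big\{\Big(\frac{M'}M\Big)^{\frac12-s},\Big(\frac M{M'}\Big)^s\Big\}\,(M')^s\|P_{M'}f\|_{L^2},$$
where the sum is over dyadic $M'\g1$. Schur's test completes the proof. \qed

\end{document}
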